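\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RCD}{\mathrm{RCD}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}

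\begin{document}

\title[Schr\"odinger bridges on $\RCD(K,\infty)$ spaces]{Large deviations and sharp asymptotics for Schr\"odinger bridges on $\RCD(K,\infty)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schr\"odinger bridges with vanishing noise on $\RCD(K,\infty)$ spaces, which may be nonsmooth, infinite dimensional, and not locally compact. We prove Varadhan's pointwise formula for the heat kernel on every such space and deduce a weak large deviation principle on path space. The principle is full exactly when the space is proper and both marginals have compact support. When both marginals have finite entropy, we also find the subexponential factor: the bridge is asymptotic in relative entropy to an explicit measure built from Kantorovich potentials and the square roots of the marginal densities. The proofs rest on dimension-free Harnack inequalities.
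\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

A Schr\"odinger bridge is the law on paths that is closest in relative entropy to a given diffusion, among all laws with prescribed initial and terminal marginals \cite{Leo14}. When the diffusion is slowed down, the bridge approaches the displacement interpolation of optimal transport (OT) \cite{Mik04,Leo12}. Kato \cite{Kato} described this limit at the exponential scale for Brownian and Langevin dynamics in $\R^d$. He left open the extension to the metric framework of \cite{MTV}.

That framework is built on an entropy whose gradient flow satisfies an evolution variational inequality. For the Boltzmann entropy over a metric measure space, this inequality is equivalent to the curvature condition $\RCD(K,\infty)$ \cite{AGS14b,AGMR}. The class contains complete weighted manifolds with Ricci curvature bounded below, their singular limits, and Hilbert spaces with log-concave measures, where the diffusion may be a stochastic PDE. Without compact balls, even the large deviations of the heat kernel were an open problem \cite{GTT}. This paper treats the whole class.

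Let $(X,d,m)$ be an $\RCD(K,\infty)$ space, and put $c=d^2/2$ and $E=C([0,1];X)$. Fix probability measures $\mu_0,\mu_1$ on $X$ with finite second moments. Let $R^\eps$ be the law of $(Z(\eps t))_{t\in[0,1]}$, where $Z$ is the Brownian motion of $X$ with initial law $\mu_0$. If $\mu_1$ has finite entropy, the problem
\begin{equation}\label{eq:SP}
\min_{P:\,P_0=\mu_0,\,P_1=\mu_1}\calH(P|R^\eps)
\end{equation}
has a unique solution $P^\eps$, the \emph{Schr\"odinger bridge}. We obtain three results.

First, $P^\eps$ satisfies a weak large deviation principle (LDP) with rate function
\begin{equation}\label{eq:rate}
I(h)=\frac12\int_0^1|\dot h(t)|^2\,dt-\varphi(h(0))-\psi(h(1)),
\end{equation}
where $(\varphi,\psi)$ are OT potentials. Along subsequences this needs no further assumption. When the potentials are unique, it holds along every sequence, on the same set of paths as in \cite{Kato}. The LDP is full if and only if $X$ is proper and both supports are compact.

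Second, suppose that both marginals $\mu_i=\rho_im$ have finite entropy, and define $Q^\eps$ by
\begin{equation}\label{eq:Q}
\frac{dQ^\eps}{dR^\eps}(\omega)=\sqrt{\frac{\rho_1(\omega(1))}{\rho_0(\omega(0))}}\,
\exp\left\{\frac{\varphi(\omega(0))+\psi(\omega(1))}{\eps}\right\}.
\end{equation}
No normalizing constant appears. We prove that $Q^\eps$ has mass at most one and that $\calH(P^\eps|Q^\eps)\to0$. Equivalently,
\begin{equation}\label{eq:expansion}
\eps\calH(P^\eps|R^\eps)=\frac12W_2^2(\mu_0,\mu_1)+\frac\eps2\big(\Ent(\mu_1)-\Ent(\mu_0)\big)+o(\eps).
\end{equation}
This requires no regularity of the densities or potentials, no uniqueness of the potentials, and no bound on the Fisher information.

Third, the heat kernel satisfies Varadhan's formula $t\log p_t(x,y)\to-c(x,y)$ at every pair of points. Its LDP is full on every $\RCD(K,\infty)$ space, which answers the question in \cite{GTT}. The full Schilder theorem, by contrast, characterizes proper spaces.

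The usual proofs of such statements rely on local compactness and on volume bounds for balls of radius $\sqrt t$. Neither is available here. We average Wang's Harnack inequality over balls of \emph{fixed} radius, which shows that the heat kernel has $L^2$ norm $e^{o(1/t)}$. Two dimension-free $L^2$ estimates then control the kernel and the paths of its bridges. For \eqref{eq:expansion}, we build a competitor that repeatedly leaves the Wasserstein geodesic along the heat flow and returns to it. Only the return legs cost entropy. They occupy half of the time, which produces the factor $1/2$.

\subsection{Literature review}

Large deviations for static entropic OT were obtained in \cite{BGN,NW}. Kato \cite{Kato} lifted them to path space by proving that Brownian bridges are exponentially continuous in their endpoints, and we follow that plan. Nilsson and Nyquist treated reflected diffusions in bounded convex domains \cite{NNa} and small-noise SDEs with compactly supported marginals \cite{NNb}. These path-space results are all Euclidean. Kato observed that exponential tightness fails for unbounded supports, and Gwozdz \cite{Gwo} gave a static example where the upper bound fails on a closed set. Theorem \ref{thm:full} shows that on path space the full LDP fails in every noncompact case.

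Varadhan's pointwise formula is known on sub-Riemannian manifolds \cite{Lea}, on Lipschitz manifolds \cite{Nor}, and on finite-dimensional $\RCD$ spaces \cite{JLZ}. For general symmetric diffusions it holds after integration over sets of positive measure \cite{HR}. Gigli, Tamanini and Trevisan \cite{GTT} proved LDPs for the heat kernel and for Brownian motion on proper $\RCD(K,\infty)$ spaces. The use of Wang's inequality for heat kernel bounds and short-time asymptotics goes back to \cite{Wang,AZ}. Tamanini \cite{Tam} derived from it a Gaussian upper bound on $\RCD(K,\infty)$ spaces, which involves the volumes of balls of radius $\sqrt t$.

The expansion \eqref{eq:expansion} originates in \cite{ADPZ}. There and in \cite{DLR,EMR} it is a $\Gamma$-limit, so the terminal marginal may move with $\eps$. For fixed marginals it was proved by Pal \cite{Pal} under regularity of the transport, and it was continued to second order in \cite{CT,MTV} under finite Fisher information along the geodesic. Recent work includes an expansion for nondegenerate costs with a smooth duality gap \cite{NPPT} and diffusion approximations of the bridge \cite{MP}. The idea of regularizing a geodesic by the heat flow is from \cite{EMR,MTV}, and the transport form of the log-Harnack inequality is from \cite{BGL}. Our addition is to return to the geodesic many times, which removes the need for Fisher information.

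\subsection{Organization}

Section \ref{sec:prelim} recalls the facts on $\RCD(K,\infty)$ spaces that we use and introduces bridges and potentials. The theorems are stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}.

\subsection{Notations and definitions}

Open balls in $X$ are written $B(x,r)$. The space $E$ carries the uniform distance, with open balls $B_E(h,r)$. We call $X$ \emph{proper} if its closed balls are compact. For a law $P$ on $E$, the time-$t$ marginal is $P_t$, and $e_{01}(\omega)=(\omega(0),\omega(1))$. The diameter of the range of a path is $\diam\omega$. The \emph{action}
\[
\calA(h)=\sup_{0=t_0<\dots<t_N=1}\sum_{i=1}^N\frac{c(h(t_{i-1}),h(t_i))}{t_i-t_{i-1}}
\]
is lower semicontinuous on $E$. It equals $\frac12\int_0^1|\dot h|^2dt$ if $h$ is absolutely continuous with metric speed $|\dot h|$, and is infinite otherwise.

We write $\calP_2$ for the probability measures on $X$ with finite second moment, $W_2$ for the Wasserstein distance, and $\Pi(\alpha,\beta)$ for the set of couplings. For a probability measure $\alpha$ and a finite measure $\beta$, put $\calH(\alpha|\beta)=\int\log(d\alpha/d\beta)\,d\alpha$ if $\alpha\ll\beta$, and $\infty$ otherwise. Similarly, $\Ent(\rho m)=\int\rho\log\rho\,dm$, and $\Ent=\infty$ on measures that are not absolutely continuous. The norm of $L^q(m)$ is $\|\cdot\|_q$.

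Let $\eps_k\downarrow0$, and let $I\ge0$ be lower semicontinuous on a Polish space. Probability measures $P^k$ satisfy a \emph{weak LDP} with rate function $I$ if
\begin{equation}\label{eq:LDP}
\liminf_k\eps_k\log P^k(O)\ge-\inf_OI,\qquad
\limsup_k\eps_k\log P^k(F)\le-\inf_FI
\end{equation}
for all open $O$ and compact $F$. The LDP is \emph{full} if the second bound holds for all closed $F$. The function $I$ is \emph{good} if its sublevel sets are compact. See \cite{DZ} for background.

\section{Preliminaries}\label{sec:prelim}

\subsection{$\RCD(K,\infty)$ spaces}

Throughout, $(X,d)$ is a complete separable metric space with more than one point. The Borel measure $m$ has full support and is finite on bounded sets. The $\RCD(K,\infty)$ condition asks that $\Ent$ be $K$-convex along $W_2$-geodesics and that the Cheeger energy $\int|\nabla u|^2dm$ be a quadratic form. Decreasing $K$ if necessary, we take $K=-\kappa\le0$. Let $\Delta$ be the Laplacian of this form and $T_t=e^{t\Delta/2}$. We use the following known facts.

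\begin{enumerate}
\item[(R1)] \cite{Stu,AGS14a,AGMR}. The space $X$ is a length space, and $m(B(x,r))\le C_xe^{C_xr^2}$. On $\calP_2$, the entropy is lower semicontinuous and is bounded below on bounded sets.

\item[(R2)] \cite{AGS14b,RS}. Let $\mu_0,\mu_1\in\calP_2$ have finite entropy. There is a unique law $P^o$ on constant-speed geodesics whose endpoint law is an optimal plan. Its marginals $\mu_t$ form a $W_2$-geodesic, and $t\mapsto\Ent(\mu_t)+\kappa t^2W_2^2(\mu_0,\mu_1)/2$ is convex. If $\mu_0,\mu_1$ have bounded densities and supports, then $\mu_t\le Cm$ for all $t$.

\item[(R3)] \cite{AGS14b,AGMR}. The heat flow extends linearly to a $W_2$-continuous semigroup on $\calP_2$, and $T_t\alpha$ has finite entropy for $t>0$. Write $T_t\delta_x=p_t(x,\cdot)m$ and $T_tf(x)=\int fp_t(x,\cdot)\,dm$. We choose the version $p_t(x,y)=\int p_{t/2}(x,\cdot)p_{t/2}(y,\cdot)\,dm$. It is symmetric and satisfies the Chapman--Kolmogorov equation at every point.

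\item[(R4)] \cite{Wang,Li,AGS15}. For all $x,y\in X$, $t>0$, $q>1$ and Borel $f\ge0$,
\begin{align}
(T_tf(x))^q&\le T_t(f^q)(y)\exp\Big\{\frac{q\,e^{\kappa t}c(x,y)}{(q-1)t}\Big\},\label{eq:harnack}\\
\calH(T_t\delta_y|T_t\delta_x)&\le e^{\kappa t}c(x,y)/t.\label{eq:logharnack}
\end{align}
The second inequality is the dual form of the log-Harnack inequality.

\item[(R5)] \cite{Sav}, \cite[Sections 5.2 and 5.7]{FOT}. The semigroup $T_t$ is associated with a conservative diffusion with continuous paths. Let $\sR$ be its law with initial measure $m$; it is stationary and reversible. For Lipschitz $u$ with bounded support, $u(\omega(\cdot))$ has a continuous martingale part $M$, with
\[
\langle M\rangle_s=\int_0^s|\nabla u|^2(\omega(r))\,dr\le s\operatorname{Lip}(u)^2.
\]
The sums of squared increments of $u(\omega(\cdot))$ over dyadic partitions of $[0,\ell]$ converge to $\langle M\rangle_\ell$ locally in measure. If $\hat M$ is $M$ evaluated on the reversed path $\omega(\ell-\cdot)$, the Lyons--Zheng decomposition reads
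\begin{equation}\label{eq:LZ}
u(\omega(s))-u(\omega(0))=\tfrac12\big(M_s+\hat M_{\ell-s}-\hat M_\ell\big),\qquad 0\le s\le\ell,\quad\sR\text{-a.e.}
\end{equation}
\end{enumerate}

\subsection{From Brownian bridges to Schr\"odinger bridges}

We will see in Section \ref{sec:varadhan} that $0<p_t<\infty$ everywhere. For $x,y\in X$, let $\sB^t_{xy}$ be the measure on continuous paths from $x$ to $y$ in time $t$ whose marginal at times $0<s_1<\dots<s_n<t$ is
\[
p_{s_1}(x,z_1)\,p_{s_2-s_1}(z_1,z_2)\cdots p_{t-s_n}(z_n,y)\,dm(z_1)\cdots dm(z_n).
\]
Lemma \ref{lem:bridge} proves that it exists. Its mass is $p_t(x,y)$. Comparing marginals gives the Markov property
\begin{equation}\label{eq:markov}
\sB^{s+t}_{xy}=\int\sB^s_{xz}*\sB^t_{zy}\,dm(z),
\end{equation}
where $*$ denotes concatenation. After rescaling time, $\sB^\eps_{xy}$ is a measure on $E$. Brownian motion from $x$, slowed by the factor $\eps$, has law $R^\eps_x=\int\sB^\eps_{xy}\,dm(y)$, and $R^\eps=\int R^\eps_x\,d\mu_0(x)$.

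\begin{assumption}\label{asp:entropy}
$\mu_0,\mu_1\in\calP_2$ and $\Ent(\mu_1)<\infty$.
\end{assumption}

By \eqref{eq:lower} below, $-\log p_\eps$ grows at most quadratically. Hence $\mu_0\otimes\mu_1$ has finite entropy relative to the endpoint law of $R^\eps$. By \cite[Theorem 2.1]{Nutz}, this relative entropy has a unique minimizer $\pi_\eps$ in $\Pi(\mu_0,\mu_1)$, and its density with respect to $\mu_0\otimes\mu_1$ is $f_\eps(x)g_\eps(y)p_\eps(x,y)$ for some positive Borel functions $f_\eps,g_\eps$. Put $\alpha_\eps=f_\eps\mu_0$ and $\beta_\eps=g_\eps\mu_1$. The chain rule for entropy shows that the solution of \eqref{eq:SP} is
\begin{equation}\label{eq:mixture}
P^\eps=\iint\sB^\eps_{xy}\,d\alpha_\eps(x)\,d\beta_\eps(y).
\end{equation}

\subsection{OT potentials}

Let $\calX=\spt\mu_0$ and $\calY=\spt\mu_1$. A pair of \emph{OT potentials} consists of upper semicontinuous functions $\varphi,\psi:X\to[-\infty,\infty)$, equal to $-\infty$ outside $\calX$ and $\calY$ respectively, such that
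\[
\varphi(x)+\psi(y)\le c(x,y)\quad\text{for all }x,y,\qquad
\int\varphi\,d\mu_0+\int\psi\,d\mu_1=\tfrac12W_2^2(\mu_0,\mu_1).
\]
Such pairs exist by Kantorovich duality. The gap $c(x,y)-\varphi(x)-\psi(y)$ is nonnegative and lower semicontinuous, so it vanishes on the support of every optimal plan. Let $\calX_o$ and $\calY_o$ be the projections of the union of these supports, and put $E_o=e_{01}^{-1}(\calX_o\times\calY_o)$. We need two observations.

\begin{enumerate}
\item[(P1)] Two pairs that agree $\mu_0$- and $\mu_1$-a.e.\ agree on $\calX_o$ and $\calY_o$. Indeed, approximate a point $(x,y)$ in the support of an optimal plan by points $(x_n,y_n)$ of that support where the pairs agree. Then $\varphi(x_n)+\psi(y_n)\to\varphi(x)+\psi(y)$. Upper semicontinuity forces each term to converge, and the same holds for the other pair.

\item[(P2)] If $\calX$ and $\calY$ are bounded, then $\varphi$ coincides on $\calX$ with $\psi^c=\inf_{y\in\calY}\{c(\cdot,y)-\psi(y)\}$, which is Lipschitz on bounded sets. This is because $\varphi\le\psi^c$, equality holds on the dense subset $\calX_o$, and $\varphi$ is upper semicontinuous. The same applies to $\psi$. In this case, two pairs that agree a.e.\ agree everywhere.
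\end{enumerate}

The next assumption is the counterpart of the uniqueness hypothesis in \cite{BGN,Kato}.

\begin{assumption}\label{asp:unique}
OT potentials are unique $\mu_0$- and $\mu_1$-a.e., up to replacing $(\varphi,\psi)$ by $(\varphi+a,\psi-a)$ with $a\in\R$.
\end{assumption}

\section{Main results}\label{sec:main}

For a pair of OT potentials, set $I(h)=\calA(h)-\varphi(h(0))-\psi(h(1))$, as in \eqref{eq:rate}. This function is nonnegative and lower semicontinuous on $E$.

\begin{theorem}[Weak LDP for Schr\"odinger bridges]\label{thm:weak}
Let Assumption \ref{asp:entropy} hold, and let $\eps_k\downarrow0$.
\begin{enumerate}
\item[(i)] There are a subsequence and a pair of OT potentials such that, along the subsequence, $P^{\eps_k}$ satisfies a weak LDP on $E$ with rate function $I$.
\item[(ii)] Let Assumption \ref{asp:unique} hold as well, and define $I$ by any pair of OT potentials. Along the entire sequence,
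\[
\liminf_k\eps_k\log P^{\eps_k}(O)\ge-\inf_{O\cap E_o}I,\qquad
\limsup_k\eps_k\log P^{\eps_k}(F)\le-\inf_FI.
\]
Here $O\subset E$ is open, and $F$ is either a compact subset of $E_o$ or a set $e_{01}^{-1}(S)$ with $S\subset\calX_o\times\calY_o$ compact. If $\calX$ and $\calY$ are bounded, the entire sequence satisfies a weak LDP on $E$ with rate function $I$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Criterion for the full LDP]\label{thm:full}
Let Assumption \ref{asp:entropy} hold. If $X$ is proper and $\calX,\calY$ are compact, then the weak LDPs in Theorem \ref{thm:weak} are full and $I$ is good. In every other case, there is no sequence $\eps_k\downarrow0$ along which $P^{\eps_k}$ satisfies a full LDP, with any rate function.
\end{theorem}

For instance, the full LDP on path space fails for Gaussian marginals on $\R$. The following sufficient condition for Assumption \ref{asp:unique} applies in infinite dimension.

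\begin{proposition}[Uniqueness of OT potentials]\label{prop:unique}
Suppose that $\mu_0,\mu_1$ have finite entropy and bounded supports. Suppose that one of the supports is the closure of a connected open set on which the corresponding density is positive $m$-a.e. Then Assumption \ref{asp:unique} holds.
\end{proposition}

Our second main result goes beyond the exponential scale.

\begin{theorem}[Sharp asymptotics]\label{thm:sharp}
Let $\mu_0,\mu_1\in\calP_2$ have finite entropy. Define $Q^\eps$ by \eqref{eq:Q}, using any pair of OT potentials. Then $Q^\eps(E)\le1$ for all $\eps>0$, and the following hold as $\eps\downarrow0$.
\begin{enumerate}
\item[(i)] $\calH(P^\eps|Q^\eps)\to0$. Consequently, $Q^\eps(E)\to1$ and $\sup_A|P^\eps(A)-Q^\eps(A)|\to0$.
\item[(ii)] The expansion \eqref{eq:expansion} holds.
\item[(iii)] $\calH(\mu_t|P^\eps_t)\to0$ for every $t\in[0,1]$, and $P^\eps\to P^o$ weakly on $E$.
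\end{enumerate}
\end{theorem}

\begin{remark}[On Theorem \ref{thm:sharp}]
The bound $Q^\eps(E)\le1$ is a form of the integrated maximum principle for the heat equation (Lemma \ref{lem:imp}). Part (i) shows that this classical inequality is asymptotically an equality along every optimal transport between measures of finite entropy. The error in (i) is additive. We do not claim that $P^\eps(A)/Q^\eps(A)\to1$ for exponentially rare events $A$.
\end{remark}

The large deviation results depend on the following statement about the reference process.

\begin{theorem}[Varadhan's formula]\label{thm:varadhan}
For all $x,y\in X$,
\begin{equation}\label{eq:varadhan}
\lim_{(t,x',y')\to(0,x,y)}t\log p_t(x',y')=-c(x,y).
\end{equation}
Moreover, for every $x\in X$ and $\eps_k\downarrow0$, the measures $T_{\eps_k}\delta_x$ satisfy a full LDP on $X$ with rate function $c(x,\cdot)$.
\end{theorem}

\begin{corollary}[Schilder's theorem]\label{cor:schilder}
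For every $x\in X$ and $\eps_k\downarrow0$, the laws $R^{\eps_k}_x$ satisfy a weak LDP on $E$. The rate function is $\calA(h)$ if $h(0)=x$, and $\infty$ otherwise. The LDP is full if and only if $X$ is proper.
\end{corollary}

\begin{remark}[On uniformity]
The limit \eqref{eq:varadhan} is uniform on compact sets, but it need not be uniform on bounded sets. Let $m$ be a centered Gaussian measure on a Hilbert space, with covariance eigenvalues $q_n\downarrow0$ and unit eigenvectors $v_n$. Mehler's formula gives $t\log p_t(v_n,v_n)\ge(1+e^{1/2})^{-1}$ at $t=q_n$.
\end{remark}

\begin{example}[Euclidean references]
Take $X=\R^d$ and $dm=e^{-2V}dx$, with $V$ smooth and $D^2V$ bounded below. The reference process solves $dZ=-\nabla V(Z)\,dt+dW$. Theorems \ref{thm:weak} and \ref{thm:full} recover the Brownian and Langevin LDPs of \cite{Kato}. They extend the latter, in weak form, to unbounded $V$ and unbounded supports.
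\end{example}

\begin{example}[Stochastic reaction--diffusion equation]
Take $X=L^2(0,1)$. Let $m$ have density proportional to $\exp\{-2\int_0^1V(x(r))\,dr\}$ with respect to the law of the Brownian bridge, where $V$ is smooth, convex and nonnegative. This space is $\RCD(0,\infty)$ \cite{ASZ,AGS14b}. Its Brownian motion solves
\[
\partial_tZ=\tfrac12\partial_r^2Z-V'(Z)+\xi
\]
with Dirichlet boundary conditions and space-time white noise $\xi$. If $\mu_0,\mu_1$ are normalized restrictions of $m$ to two balls, then Proposition \ref{prop:unique} and Theorems \ref{thm:weak} and \ref{thm:sharp} all apply.
\end{example}

\begin{example}[F\"ollmer process]
If $\mu_0=\delta_x$, the potentials are unique everywhere up to a constant. On any $\RCD(K,\infty)$ space, the entire family then satisfies a weak LDP. The rate function is $\calA(h)-c(x,h(1))$ when $h(0)=x$ and $h(1)\in\calY$, and is infinite otherwise.
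\end{example}

\section{Proofs for Section \ref{sec:main}}\label{sec:proof}

\subsection{Two dimension-free estimates}

The first estimate is a form of the integrated maximum principle \cite{Gri}.

\begin{lemma}\label{lem:imp}
Let $\varphi,\psi:X\to[-\infty,\infty)$ be Borel functions with $\varphi(x)+\psi(y)\le c(x,y)$ for all $x,y$. For $t>0$ and nonnegative $a,b\in L^2(m)$,
\[
\iint a(x)b(y)\,e^{(\varphi(x)+\psi(y))/t}\,p_t(x,y)\,dm(x)\,dm(y)\le\|a\|_2\|b\|_2.
\]
In particular, if $a$ and $b$ vanish outside two sets at distance at least $D$, then
\begin{equation}\label{eq:DG}
\int a\,T_tb\,dm\le e^{-D^2/(2t)}\|a\|_2\|b\|_2.
\end{equation}
\end{lemma}

\begin{proof}
By monotone convergence, assume $\varphi,\psi\le C$ with $C>0$. Define
\[
\theta_0(x)=\max\Big\{\sup_y\big(\psi(y)-c(x,y)\big),\,-C\Big\},\qquad
\theta_s(y)=\inf_x\Big\{\theta_0(x)+\frac{c(x,y)}s\Big\}.
\]
Then $\theta_0$ is bounded and Lipschitz, $\theta_0\le-\varphi$, and $\theta_1\ge\psi$. The Hopf--Lax solution $\theta$ is bounded and Lipschitz on $[0,1]\times X$, and $\partial_s\theta+|\nabla\theta|^2/2\le0$ a.e.\ \cite[Section 3]{AGS14a}. Put $f_s=T_{ts}(ae^{\varphi/t})$. For a.e.\ $s$,
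\begin{align*}
\frac12\frac d{ds}\int f_s^2e^{2\theta_s/t}dm
&=\int\Big(\frac{\partial_s\theta_s}{t}f_s^2-\frac t2|\nabla f_s|^2-f_s\,\nabla f_s\cdot\nabla\theta_s\Big)e^{2\theta_s/t}dm\\
&\le\frac1t\int\Big(\partial_s\theta_s+\frac12|\nabla\theta_s|^2\Big)f_s^2e^{2\theta_s/t}dm\le0.
\end{align*}
Hence $\|e^{\psi/t}f_1\|_2\le\|a\|_2$, and the Cauchy--Schwarz inequality gives the claim. For \eqref{eq:DG}, take $\varphi$ and $\psi$ equal to $D^2/4$ on the respective sets and $-\infty$ elsewhere.
\end{proof}

\begin{lemma}\label{lem:osc}
Let $u$ be $1$-Lipschitz with bounded support. For $\ell,\delta>0$ and nonnegative $a,b\in L^2(m)$,
\[
\int a(\omega(0))\,b(\omega(\ell))\,\one\Big\{\sup_{s\le\ell}|u(\omega(s))-u(\omega(0))|\ge\delta\Big\}\,d\sR
\le3\|a\|_2\|b\|_2\,e^{-\delta^2/(9\ell)}.
\]
\end{lemma}

\begin{proof}
On the event in question, \eqref{eq:LZ} forces $\sup_{[0,\ell]}|M|\ge2\delta/3$ or $\sup_{[0,\ell]}|\hat M|\ge2\delta/3$. Given $\omega(0)$, the first event has probability at most $2e^{-2\delta^2/(9\ell)}$, by the exponential martingale inequality. By Cauchy--Schwarz and stationarity, it contributes at most $\sqrt2\,e^{-\delta^2/(9\ell)}\|a\|_2\|b\|_2$. Time reversal gives the same bound for the second event.
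\end{proof}

\subsection{Proof of Theorem \ref{thm:varadhan}}\label{sec:varadhan}

\begin{lemma}\label{lem:kernel}
Fix $x\in X$ and $\delta>0$, and let $F=X\setminus B(x,\delta)$. Then $p_t(x,\cdot)\in L^2(m)$ for all $t>0$. As $(t,x')\to(0,x)$,
\begin{align}
\limsup\,t\log\|p_t(x',\cdot)\|_q&\le0\qquad\text{for every }q\in(1,\infty),\label{eq:Lq}\\
\limsup\,t\log T_t\one_F(x')&\le-\delta^2/2,\label{eq:tail}\\
\limsup\,t\log\|\one_F\,p_t(x',\cdot)\|_2&\le-\delta^2/8.\label{eq:L2tail}
\end{align}
\end{lemma}

\begin{proof}
Let $q>1$, $0<r<\delta$, and $B=B(x,r)$. For $x'\in B$ and $t\le1$, averaging \eqref{eq:harnack} over $y\in B$ gives
\begin{equation}\label{eq:avg}
(T_tf(x'))^q\le\frac{e^{C_qr^2/t}}{m(B)}\int_BT_t(f^q)\,dm,\qquad C_q=\frac{2qe^\kappa}{q-1}.
\end{equation}
The integral is at most $\|f\|_q^q$. By duality,
\[
\|p_t(x',\cdot)\|_{q/(q-1)}^q\le e^{C_qr^2/t}/m(B).
\]
Since $r$ and $q$ are arbitrary, \eqref{eq:Lq} follows. The $L^2$ norm is finite for $t\le1$, and hence for all $t$ because $T_t$ is a contraction.

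Next, split $F$ into shells of width one. By \eqref{eq:DG} and the volume bound in (R1), for small $t$,
\[
\int_BT_t\one_F\,dm\le\sum_{j\ge0}m(B)^{1/2}\,m(B(x,\delta+j+1))^{1/2}\,e^{-(\delta-r+j)^2/(2t)}\le Ce^{-(\delta-r)^2/(2t)}.
\]
Taking $f=\one_F$ in \eqref{eq:avg} bounds the left side of \eqref{eq:tail} by $\{C_qr^2-(\delta-r)^2/2\}/q$. Let $r\downarrow0$ and then $q\downarrow1$. Finally, \eqref{eq:L2tail} follows from \eqref{eq:Lq}, \eqref{eq:tail}, and the inequality $\int_Fp^2\le(\int_Fp)^{1/2}(\int p^3)^{1/2}$.
\end{proof}

In particular, $p_t(x,y)$ is finite everywhere.

\underline{Upper bound}. For $\lambda\in(0,1/2)$,
\[
p_t(x',y')=\int p_{\lambda t}(x',\cdot)\;T_{(1-2\lambda)t}\,p_{\lambda t}(y',\cdot)\,dm.
\]
Split the first kernel into its parts inside and outside $B(x,\delta)$, and split the second using $B(y,\delta)$. Apply \eqref{eq:DG} and \eqref{eq:Lq} to the term with both inner parts. Apply Cauchy--Schwarz, \eqref{eq:Lq} and \eqref{eq:L2tail} to the other three terms. This gives
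\[
\limsup_{(t,x',y')\to(0,x,y)}t\log p_t(x',y')\le-\min\Big\{\frac{(d(x,y)-2\delta)_+^2}2,\ \frac{\delta^2}{8\lambda}\Big\}.
\]
Let $\lambda\downarrow0$ and then $\delta\downarrow0$.

\underline{Lower bound}. Take any $z\in X$ and put $\nu=T_t\delta_z$. Apply Jensen's inequality, with respect to $\nu$, to the Chapman--Kolmogorov integral. Together with \eqref{eq:logharnack}, this yields
\begin{equation}\label{eq:lower}
\begin{split}
\log p_{2t}(x',y')&\ge\Ent(\nu)-\calH(\nu|T_t\delta_{x'})-\calH(\nu|T_t\delta_{y'})\\
&\ge\Ent(T_t\delta_z)-\frac{e^{\kappa t}}t\big(c(x',z)+c(z,y')\big).
\end{split}
\end{equation}
In particular, $p_{2t}>0$. By (R1) and (R3), $\Ent(T_t\delta_z)$ is bounded below for $t\le1$. Since $X$ is a length space, $\inf_z\{c(x,z)+c(z,y)\}=c(x,y)/2$. Multiplying \eqref{eq:lower} by $2t$ and passing to the limit completes the proof of \eqref{eq:varadhan}.

For the LDP, the lower bound follows by integrating \eqref{eq:varadhan} over small balls. The upper bound for a closed set follows from \eqref{eq:tail}, with $\delta$ the distance from $x$ to that set. \qed

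\subsection{Exponential continuity of Brownian bridges}

\begin{lemma}\label{lem:bridge}
The measures $\sB^t_{xy}$ exist for all $t>0$ and $x,y\in X$. For every $\delta>0$,
\begin{equation}\label{eq:diam}
\limsup_{(t,x',y')\to(0,x,y)}t\log\sB^t_{x'y'}(\diam\omega>5\delta)\le-\delta^2/10.
\end{equation}
\end{lemma}

\begin{proof}
On the time interval $[s,t-s']$, consider the measure
\[
p_s(x',\omega(s))\,p_{s'}(\omega(t-s'),y')\,d\sR(\omega).
\]
These measures are consistent as $s,s'\downarrow0$. They therefore define a finite measure $\sB^t_{x'y'}$ on $C((0,t);X)$ with the required marginals.

For $s=2^{-j}t$ with $j\ge2$, let $A_j$ be the event that $\omega$ visits $F'=X\setminus B(x,2\delta)$ during $[s,2s]$. Put $F=X\setminus B(x,\delta)$. On $A_j$, either $\omega(s)\in F$, or the function $u=(2\delta-d(x,\cdot))_+$ drops by at least $\delta$ after time $s$. Cauchy--Schwarz and Lemma \ref{lem:osc} give
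\[
\sB^t_{x'y'}(A_j)\le\Big(\|\one_F\,p_s(x',\cdot)\|_2+3e^{-\delta^2/(9s)}\|p_s(x',\cdot)\|_2\Big)\|p_s(y',\cdot)\|_2.
\]
Here we used that $r\mapsto\|p_r(y',\cdot)\|_2$ is nonincreasing and that $t-2s\ge s$. By Lemma \ref{lem:kernel}, there are $s_0>0$ and neighborhoods of $x$ and $y$ such that
\begin{equation}\label{eq:dyadic}
\sB^t_{x'y'}(A_j)\le4e^{-\delta^2/(10s)}
\end{equation}
whenever $s\le s_0$ and $x',y'$ lie in these neighborhoods.

Take $x'=x$ and $y'=y$. Since $\delta$ is arbitrary, the Borel--Cantelli lemma shows that $\omega(s)\to x$ as $s\downarrow0$, almost everywhere. Time reversal handles the other endpoint. This proves existence.

If $d(x,y)\ge\delta$, then \eqref{eq:diam} follows from \eqref{eq:varadhan}. Otherwise, a path with diameter greater than $5\delta$ must leave $B(x,2\delta)$ during $[0,t/2]$ or leave $B(y,2\delta)$ during $[t/2,t]$. Summing \eqref{eq:dyadic} and its time reversal over $j$ proves \eqref{eq:diam}.
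\end{proof}

A finite covering argument shows that, for compact $S\subset X$,
\begin{equation}\label{eq:diamS}
\limsup_{t\downarrow0}\,t\log\sup_{z,z'\in S}\sB^t_{zz'}(\diam\omega>5\delta)\le-\delta^2/10.
\end{equation}

\begin{proposition}[Exponential continuity]\label{prop:expcont}
Let $h\in E$, with $x=h(0)$ and $y=h(1)$.
\begin{enumerate}
\item[(i)] If $L<\calA(h)$, there is $r>0$ such that $\sB^\eps_{x'y'}(B_E(h,r))\le e^{-L/\eps}$ for all small $\eps$, uniformly in $x',y'\in X$.
\item[(ii)] If $L>\calA(h)$ and $r>0$, there is $r'>0$ such that $\sB^\eps_{x'y'}(B_E(h,r))\ge e^{-L/\eps}$ for all small $\eps$, uniformly in $x'\in B(x,r')$ and $y'\in B(y,r')$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i). Choose a partition whose sum in the definition of $\calA(h)$ exceeds $L$. Paths in $B_E(h,r)$ lie in $B(h(t_i),r)$ at each time $t_i$, and these balls have finite measure. For small $r$, apply \eqref{eq:varadhan} to each factor of the finite-dimensional marginal.

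(ii). Put $\delta=r/6$. Choose $N$ so that $h$ has diameter at most $\delta/3$ on each interval $[(i-1)/N,i/N]$, and write $h_i=h(i/N)$. Then $c(h_{i-1},h_i)\le\delta^2/18<\delta^2/10$. Fix $\eta>0$. By \eqref{eq:varadhan} and \eqref{eq:diam}, there is $r'\in(0,\delta/3)$ such that, for small $\eps$ and all $z_i\in B(h_i,r')$,
\[
\sB^{\eps/N}_{z_{i-1}z_i}(\diam\omega\le5\delta)\ge\tfrac12p_{\eps/N}(z_{i-1},z_i)\ge\exp\Big\{-\frac N\eps\big(c(h_{i-1},h_i)+\eta\big)\Big\}.
\]
A concatenation of such pieces lies in $B_E(h,r)$. Integrate over $z_1,\dots,z_{N-1}$ using \eqref{eq:markov}. Since $N\sum_ic(h_{i-1},h_i)\le\calA(h)$ and the balls have positive measure, choosing $N^2\eta<L-\calA(h)$ proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weak}}

We write $\eps$ for the terms of the sequence.

\underline{Step 1: construction of the potentials}. Since $\Pi(\mu_0,\mu_1)$ is compact, we may assume $\pi_\eps\to\pi$ weakly. Fix $(x_0,y_0)\in\spt\pi$. By \eqref{eq:varadhan}, there are open sets $U_0\ni x_0$ and $V_0\ni y_0$ with $|\eps\log p_\eps|\le C$ on $U_0\times V_0$ for small $\eps$.

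If $U\subset U_0$ and $V\subset V_0$ are open neighborhoods of $x_0$ and $y_0$, then $\liminf\pi_\eps(U\times V)>0$. Hence, for small $\eps$,
\[
|\eps\log\alpha_\eps(U)+\eps\log\beta_\eps(V)|\le C+1.
\]
We may multiply $\alpha_\eps$ and divide $\beta_\eps$ by the same constant, so we normalize $\alpha_\eps(U_0)=1$. For all such $U,V$, both $|\eps\log\alpha_\eps(U)|$ and $|\eps\log\beta_\eps(V)|$ are then eventually at most $2C+2$.

Let $\mathcal U$ be a countable base of the topology of $X$. Along a further subsequence, the limits
\[
a(U)=\lim\eps\log\alpha_\eps(U),\qquad b(U)=\lim\eps\log\beta_\eps(U)
\]
exist in $[-\infty,\infty]$ for all $U\in\mathcal U$. Define
\[
\varphi(x)=\inf_{x\in U\in\mathcal U}a(U),\qquad\psi(y)=\inf_{y\in V\in\mathcal U}b(V).
\]
By monotonicity, each infimum may be restricted to sets inside any given neighborhood. Both functions are upper semicontinuous and equal $-\infty$ outside $\calX$ and $\calY$ respectively. The values $\varphi(x_0)$ and $\psi(y_0)$ are finite.

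For any $x$, \eqref{eq:varadhan} provides basic sets $U\ni x$ and $V\ni y_0$ with $p_\eps\ge e^{-C'/\eps}$ on $U\times V$. Since $\pi_\eps(U\times V)\le1$, we get $a(U)\le C'-\psi(y_0)$. Thus $\varphi<\infty$ everywhere, and likewise $\psi<\infty$. Another application of \eqref{eq:varadhan} gives, for all $x,y$,
\begin{equation}\label{eq:static}
\inf_{U\ni x,\,V\ni y}\limsup\,\eps\log\pi_\eps(U\times V)=\varphi(x)+\psi(y)-c(x,y),
\end{equation}
where $U,V$ range over $\mathcal U$.

The left side of \eqref{eq:static} is nonpositive, and it is zero on $\spt\pi$. Therefore $\varphi(x)+\psi(y)\le c(x,y)$, with equality $\pi$-a.e. Evaluating the inequality at $y_0$ and at $x_0$ shows that $\varphi_+$ and $\psi_+$ are integrable. The equality then shows that $\varphi$ and $\psi$ are integrable. It follows that $\pi$ is optimal and that $(\varphi,\psi)$ is a pair of OT potentials.

\underline{Step 2: proof of (i)}. Let $h\in E$ have endpoints $x,y$. Take $L<\calA(h)$ and basic sets $U\ni x$, $V\ni y$ with $a(U),b(V)<\infty$. For small $r$ and $\eps$, \eqref{eq:mixture} and Proposition \ref{prop:expcont}(i) give
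\[
P^\eps(B_E(h,r))\le\alpha_\eps(U)\beta_\eps(V)e^{-L/\eps}.
\]
Conversely, suppose $I(h)<\infty$, and take $L>\calA(h)$ and any $r>0$. Proposition \ref{prop:expcont}(ii) gives the reverse inequality for all sufficiently small basic sets $U\ni x$ and $V\ni y$, once $\eps$ is small. Consequently,
\begin{equation}\label{eq:local}
\inf_{r>0}\limsup\,\eps\log P^\eps(B_E(h,r))=\inf_{r>0}\liminf\,\eps\log P^\eps(B_E(h,r))=-I(h).
\end{equation}
This gives the lower bound on open sets and, by finite covers, the upper bound on compact sets.

\underline{Step 3: proof of (ii)}. It suffices to show that every subsequence has a further subsequence along which the stated bounds hold. Choose it as in Step 1. By Assumption \ref{asp:unique} and (P1), the resulting rate function agrees with $I$ on $E_o$. For bounded supports it agrees with $I$ on all of $E$, by (P2).

This settles every case except $F=e_{01}^{-1}(S)$. There $P^\eps(F)=\pi_\eps(S)$, so \eqref{eq:static} and a finite cover of $S$ give
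\[
\limsup\,\eps\log P^\eps(F)\le-\inf_{(x,y)\in S}\{c(x,y)-\varphi(x)-\psi(y)\}.
\]
The right side equals $-\inf_FI$ because $X$ is a length space. \qed

\subsection{Proofs of Theorem \ref{thm:full} and Corollary \ref{cor:schilder}}

For compact $S\subset X$, let $\Gamma(S,N,\delta)$ be the set of paths that lie in $S$ at the times $i/N$ and have diameter at most $5\delta$ on each interval $[(i-1)/N,i/N]$. A finite $\delta$-net of $S$ shows that $\Gamma(S,N,\delta)$ is covered by finitely many balls of radius $13\delta$.

\underline{Step 1: the compact case}. Suppose $X$ is proper and $\calX,\calY$ are compact. By \eqref{eq:varadhan}, $p_\eps\ge e^{-C/\eps}$ on $\calX\times\calY$ for small $\eps$. Hence $\alpha_\eps(X)\beta_\eps(X)\le e^{C/\eps}$, and
\[
P^\eps(A)\le e^{C/\eps}\sup_{x\in\calX,\,y\in\calY}\sB^\eps_{xy}(A)\qquad\text{for all Borel }A.
\]
Fix $L>0$. Apply \eqref{eq:diamS} to $\calX\cup\calY$ with a large value of $\delta$. This yields a closed ball $S\supset\calX\cup\calY$ such that the path leaves $S$ with $P^\eps$-probability at most $e^{-L/\eps}$, for small $\eps$. The ball $S$ is compact.

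Now let $\delta>0$ be arbitrary. By \eqref{eq:markov}, and because heat kernels integrate to one, the paths that stay in $S$ but do not belong to $\Gamma(S,N,\delta)$ have $\sB^\eps_{xy}$-measure at most
\[
N\sup_{z,z'\in S}\sB^{\eps/N}_{zz'}(\diam\omega>5\delta).
\]
If $N\delta^2/10\ge C+L$, then \eqref{eq:diamS} gives
\[
\limsup\,\eps\log P^\eps(\Gamma(S,N,\delta)^c)\le-L.
\]
Since $L$ and $\delta$ are arbitrary, every sequence $P^{\eps_k}$ is exponentially tight \cite[Lemma 3.3]{FK}. A weak LDP is therefore full, with a good rate function \cite[Lemma 1.2.18]{DZ}.

\underline{Step 2: typical paths have infinite action}. We claim that $P^\eps(\calA<\infty)=0$.

First, $m$ has no atoms. Suppose $m(\{x\})>0$. Join $\delta_x$ to the normalized restriction of $m$ to a ball at positive distance from $x$. At time $t>0$, the geodesic in (R2) is concentrated on $B(x,Ct)\setminus\{x\}$. The measure of this set tends to zero as $t\downarrow0$, so the entropy tends to infinity. This contradicts the convexity in (R2).

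Let $u$ be Lipschitz with bounded support. If a path has finite action on $[0,\ell]$, then $u(\omega(\cdot))$ has zero quadratic variation there. By (R5), for $\sR$-a.e.\ such path we have $\langle M\rangle_\ell=\langle\hat M\rangle_\ell=0$. Both martingales then vanish, and \eqref{eq:LZ} shows that $u(\omega(\cdot))$ is constant. Using countably many $u$ that separate points, we conclude that $\omega(0)=\omega(\ell)$. This event is $\sR$-null, since $m$ has no atoms and $T_\ell$ has a density. The restriction of $P^\eps$ to the middle third of the time interval is absolutely continuous with respect to the corresponding restriction of $\sR$. The claim follows.

\underline{Step 3: necessity}. Suppose a full LDP holds along some sequence. Pass to a subsequence as in Theorem \ref{thm:weak}(i). By \eqref{eq:local}, the rate function must be $I$. We show that $I$ is good.

Otherwise some closed set $\{I\le L\}$ is not totally bounded, so it contains paths $h_n$ at mutual distances at least $4r>0$. By the lower bound, there is a subsequence $\eps_{k_n}$ with
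\[
P^{\eps_{k_n}}(B_E(h_n,r))\ge2e^{-(L+1)/\eps_{k_n}}.
\]
By Step 2 and inner regularity, there are compact sets $F_n\subset B_E(h_n,r)\cap\{\calA=\infty\}$ with $P^{\eps_{k_n}}(F_n)\ge e^{-(L+1)/\eps_{k_n}}$. These sets are uniformly separated, so $F=\bigcup_nF_n$ is closed. However, $I=\infty$ on $F$, while $\limsup_k\eps_k\log P^{\eps_k}(F)\ge-L-1$. This contradicts the upper bound.

So $I$ is good. Since $X$ is a length space, any $(x,y)$ in the support of an optimal plan is the endpoint pair of a path with $I\le1$. Hence $\calX_o$ and $\calY_o$ are relatively compact, and so $\calX$ and $\calY$ are compact. Now fix one such pair $(x,y)$ and a ball in $X$. Every point of the ball is the time-$1/2$ position of a path from $x$ to $y$, and these paths can be chosen with uniformly bounded action. They lie in a sublevel set of $I$, so the ball is relatively compact. This proves Theorem \ref{thm:full}. \qed

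\begin{proof}[Proof of Corollary \ref{cor:schilder}]
The law $R^\eps_x$ has the form \eqref{eq:mixture} with $\alpha_\eps=\delta_x$ and $\beta_\eps=m$. Step 2 in the proof of Theorem \ref{thm:weak} therefore gives the weak LDP. If the LDP is full, Steps 2 and 3 above show that the rate function is good. Every ball consists of endpoints of paths from $x$ with uniformly bounded action, so $X$ is proper. Conversely, on proper spaces the full LDP is proved in \cite{GTT}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

For $\alpha,\beta\in\calP_2$ of finite entropy, put
\[
G_t(\alpha,\beta)=\min_{\pi\in\Pi(\alpha,\beta)}\calH\big(\pi\,\big|\,p_t(x,y)\,d\alpha(x)\,dm(y)\big).
\]
Thus $\calH(P^\eps|R^\eps)=G_\eps(\mu_0,\mu_1)$. Write $W=W_2(\mu_0,\mu_1)$ and $e(t)=\Ent(\mu_t)$, where $(\mu_t)$ is the geodesic in (R2).

\underline{Step 1: lower bound}. Lemma \ref{lem:imp}, with $a=\sqrt{\rho_0}$ and $b=\sqrt{\rho_1}$, gives $Q^\eps(E)\le1$. The logarithm of the density \eqref{eq:Q} is a sum of integrable functions of the two endpoints. Its integral under $P^\eps$ is therefore determined by the marginals, and
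\begin{equation}\label{eq:identity}
G_\eps(\mu_0,\mu_1)-\frac{W^2}{2\eps}-\frac{e(1)-e(0)}2=\calH(P^\eps|Q^\eps)\ge-\log Q^\eps(E)\ge0.
\end{equation}

\underline{Step 2: one-step bounds}. Concatenating two Schr\"odinger bridges and using the chain rule gives
\begin{equation}\label{eq:subadd}
G_{s+t}(\alpha,\gamma)\le G_s(\alpha,\beta)+G_t(\beta,\gamma).
\end{equation}
Since $p_t$ is symmetric,
\begin{equation}\label{eq:sym}
G_t(\alpha,\beta)+\Ent(\alpha)=G_t(\beta,\alpha)+\Ent(\beta).
\end{equation}
Let $\nu\in\calP_2$, and let $\sigma$ be an optimal plan from $\alpha$ to $\nu$. Then $\int\delta_x\otimes T_t\delta_z\,d\sigma(x,z)$ is a coupling of $\alpha$ and $T_t\nu$. By convexity of relative entropy and \eqref{eq:logharnack},
\begin{equation}\label{eq:out}
G_t(\alpha,T_t\nu)\le\int\calH(T_t\delta_z|T_t\delta_x)\,d\sigma(x,z)\le\frac{e^{\kappa t}}{2t}W_2^2(\alpha,\nu).
\end{equation}
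Combining this with \eqref{eq:sym} gives
\begin{equation}\label{eq:back}
G_t(T_t\nu,\alpha)\le\frac{e^{\kappa t}}{2t}W_2^2(\alpha,\nu)+\Ent(\alpha)-\Ent(T_t\nu).
\end{equation}

\underline{Step 3: upper bound}. Fix $n\ge1$, and put $\tau=\eps/(2n)$ and $\nu_j=\mu_{j/(2n)}$. Apply \eqref{eq:subadd} along the chain
\[
\nu_0,\quad T_\tau\nu_1,\quad\nu_2,\quad T_\tau\nu_3,\quad\dots,\quad T_\tau\nu_{2n-1},\quad\nu_{2n}.
\]
Bound its links alternately by \eqref{eq:out} and \eqref{eq:back}. Since $W_2(\nu_{j-1},\nu_j)=W/(2n)$,
\[
G_\eps(\mu_0,\mu_1)\le e^{\kappa\tau}\frac{W^2}{2\eps}+\sum_{j=1}^n\big\{\Ent(\nu_{2j})-\Ent(T_\tau\nu_{2j-1})\big\}.
\]
Let $\eps\downarrow0$ with $n$ fixed. Continuity of the heat flow and lower semicontinuity of the entropy give
\begin{equation}\label{eq:zigzag}
\limsup_{\eps\downarrow0}\Big\{G_\eps(\mu_0,\mu_1)-\frac{W^2}{2\eps}\Big\}
\le\frac{\kappa W^2}{4n}+\sum_{j=1}^n\Big\{e\Big(\frac{2j}{2n}\Big)-e\Big(\frac{2j-1}{2n}\Big)\Big\}.
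\end{equation}
The function $e$ is finite, semiconvex and lower semicontinuous on $[0,1]$, so it is absolutely continuous. The last sum equals $\int_0^1e'\chi_n\,dt$, where $\chi_n$ is the indicator of $\bigcup_j[(2j-1)/(2n),2j/(2n)]$. Since $\chi_n\to1/2$ weakly-$*$ in $L^\infty(0,1)$, the right side of \eqref{eq:zigzag} tends to $(e(1)-e(0))/2$.

Together with \eqref{eq:identity}, this proves (ii) and shows that $\calH(P^\eps|Q^\eps)\to0$ and $Q^\eps(E)\to1$. Pinsker's inequality, applied to $P^\eps$ and $Q^\eps/Q^\eps(E)$, completes (i).

\underline{Step 4: time marginals}. Fix $t\in(0,1)$. Let $\tilde P^\eps$ be the concatenation of the Schr\"odinger bridges from $\mu_0$ to $\mu_t$ in time $\eps t$ and from $\mu_t$ to $\mu_1$ in time $\eps(1-t)$, rescaled to $[0,1]$. Applying (ii) to both pieces and to the whole,
\[
\calH(\tilde P^\eps|R^\eps)=G_{\eps t}(\mu_0,\mu_t)+G_{\eps(1-t)}(\mu_t,\mu_1)=\calH(P^\eps|R^\eps)+o(1).
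\]
The law $\tilde P^\eps$ is admissible in \eqref{eq:SP}. The data processing inequality and Csisz\'ar's inequality for entropy projections \cite[Theorem 2.2]{Csi} give
\[
\calH(\mu_t|P^\eps_t)\le\calH(\tilde P^\eps|P^\eps)\le\calH(\tilde P^\eps|R^\eps)-\calH(P^\eps|R^\eps)\to0.
\]

\underline{Step 5: weak convergence}. It suffices to consider a subsequence constructed as in the proof of Theorem \ref{thm:weak}(i). We first prove tightness.

Fix $N$ and put $z_i=\omega(i/N)$. By Step 4, the laws of $(z_0,\dots,z_N)$ under $P^\eps$ are tight. These laws are
\[
\prod_{i=1}^Np_{\eps/N}(z_{i-1},z_i)\;d\alpha_\eps(z_0)\,dm(z_1)\cdots dm(z_{N-1})\,d\beta_\eps(z_N).
\]
By \eqref{eq:varadhan} and the construction of the potentials, every point with $N\sum_ic(z_{i-1},z_i)>c(z_0,z_N)$ has a neighborhood whose probability tends to zero. Every weak limit point is therefore concentrated on the set where $d(z_{i-1},z_i)=d(z_0,z_N)/N$ for all $i$.

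Given $\delta>0$, the second moment bounds now allow us to choose $N$ and a compact $S\subset X$ with the following property. For small $\eps$, with probability at least $1-\delta$, all $z_i$ lie in $S$ and all distances $d(z_{i-1},z_i)$ are at most $\delta/3$. Conditionally on $(z_i)$, the $N$ pieces of the path are normalized Brownian bridges. By \eqref{eq:varadhan} and \eqref{eq:diamS}, each has diameter at most $5\delta$ with probability tending to one, uniformly over such $(z_i)$. Hence
\[
\liminf P^\eps(\Gamma(S,N,\delta))\ge1-\delta.
\]
Since $\delta$ is arbitrary, the sequence is tight.

By \eqref{eq:local}, every limit point is concentrated on $\{I=0\}$. This set consists of constant-speed geodesics whose endpoints satisfy $\varphi(x)+\psi(y)=c(x,y)$. The endpoint law of a limit point is thus optimal, and (R2) identifies the limit point as $P^o$. \qed

\subsection{Proof of Proposition \ref{prop:unique}}

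By symmetry, suppose that $\calX$ is the closure of a connected open set $\Omega$ on which $\rho_0>0$ a.e. Take two pairs of OT potentials; their average is a third pair. By (P2), the three first components $\varphi_1,\varphi_2,\varphi_3$ extend from $\calX$ to $c$-concave functions that are Lipschitz on bounded sets.

The metric Brenier theorem \cite[Theorem 10.3]{AGS14a} applies because $\Ent(\mu_t)$ is bounded. It states that
\[
|\nabla\varphi_i|(\gamma(0))=d(\gamma(0),\gamma(1))\qquad\text{for $P^o$-a.e. }\gamma,\quad i=1,2,3.
\]
On $\calX$ we have $\varphi_3=(\varphi_1+\varphi_2)/2$. Locality of the gradient and the parallelogram identity show that $w=\varphi_1-\varphi_2$ satisfies $|\nabla w|=0$ $m$-a.e.\ on $\Omega$.

Suppose $B(z,3r)\subset\Omega$ and $x,y\in B(z,r)$. Consider the geodesic plan between the normalized restrictions of $m$ to small balls around $x$ and $y$. Its paths stay in $B(z,3r)$, and its marginals have uniformly bounded densities by (R2). By the upper gradient property, $w$ takes the same value at both endpoints of almost every path. Shrinking the two balls gives $w(x)=w(y)$.

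Thus $w$ is locally constant on $\Omega$, and hence constant on $\calX$. The identity $\varphi_i(x)+\psi_i(y)=c(x,y)$ on the support of an optimal plan shows that $\psi_1-\psi_2$ equals the opposite constant $\mu_1$-a.e. \qed

\end{document}
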